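\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sz}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title[Gradient potential estimates and laminates]{Gradient potential estimates for $p$-Laplace type equations with coefficients measurable in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the gradient of a solution to a $p$-Laplace type equation with measure data pointwise by the Riesz potential of the measure, for every $p\in(1,\infty)$ and with no regularity of the coefficients in one direction. The only requirement is a Dini condition, at the point in question, on the $L^2$-mean distance from the coefficients to laminates. In general the exponent $2$ cannot be lowered. For laminates whose derivative in the gradient variable has a prescribed modulus of continuity, the $L^1$-mean suffices if this modulus is Dini, and planar examples show that it does not suffice otherwise. As consequences we obtain estimates up to a $C^{1,\mathrm{Dini}}$ boundary for general nonlinearities, and estimates for composite materials with touching interfaces.
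\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the equation
\begin{equation}\label{eq}
-\Div A(x,\nabla u)=\mu
\end{equation}
in a domain $\Omega\subset\R^n$, $n\ge2$, where $\mu$ is a signed Radon measure on $\Omega$, extended by zero. Fix $p\in(1,\infty)$, $s\ge0$, and $\lambda\ge1$. We call $A=(A_1,\dots,A_n)$ \emph{admissible} if it is measurable in $x$ and, for $\xi\ne\eta$,
\begin{gather}
|A(x,0)|\le\lambda s^{p-1},\qquad |A(x,\xi)-A(x,\eta)|\le\lambda(s+|\xi|+|\eta|)^{p-2}|\xi-\eta|,\label{growth}\\
\langle A(x,\xi)-A(x,\eta),\xi-\eta\rangle\ge\lambda^{-1}(s+|\xi|+|\eta|)^{p-2}|\xi-\eta|^2.\label{mono}
\end{gather}
Up to a change of $\lambda$, these inequalities follow from the usual bounds on $A$ and $D_\xi A$, such as those of \cite{DZ}. The example to keep in mind is
\begin{equation}\label{model}
-\Div\big(a(x)(s^2+|\nabla u|^2)^{\frac{p-2}2}\nabla u\big)=\mu,
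\end{equation}
with a scalar function $a$ lying between two positive constants. A solution is a function $u\in W^{1,p}_{\rm loc}(\Omega)$ which satisfies the equation in the sense of distributions. A \emph{modulus} is a continuous, concave, nondecreasing function $\sigma\not\equiv0$ on $[0,\infty)$ with $\sigma(0)=0$. It is \emph{Dini} if $\int_0^1\sigma(t)\,dt/t<\infty$.

We are interested in the pointwise estimate $|\nabla u(x)|\le C\,\mathbf M_\gamma(x,R)$, where
\begin{gather*}
\mathbf M_\gamma(x,R)=\big[\mathbf I_1^R(|\mu|)(x)\big]^{\frac1{p-1}}+\Big(\fint_{\Omega\cap B_R(x)}(|\nabla u|+s)^\gamma\Big)^{\frac1\gamma},\\
\mathbf I_1^R(|\mu|)(x)=\int_0^R\frac{|\mu|(B_t(x))}{t^{n-1}}\,\frac{dt}t .
\end{gather*}
With $\gamma=1$ it is due to Mingione \cite{M} for $p=2$, to Duzaar and Mingione \cite{DM} for $2-\frac1n<p<2$, and to Kuusi and Mingione \cite{KM} for $p>2$. Improving on \cite{NP20}, Dong and Zhu \cite[Theorem 1.1]{DZ} proved it for $\frac{3n-2}{2n-1}<p<2$ and $\gamma=2-p$, when $A$ is Dini continuous in $x$, that is,
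\begin{equation}\label{dini}
|A(x,\xi)-A(y,\xi)|\le\omega_0(|x-y|)(s+|\xi|)^{p-1}\quad\text{with a Dini modulus }\omega_0.
\end{equation}
Nguyen and Phuc \cite{NP23} covered the remaining exponents, with $s=0$ and $\gamma=(p-1)^2/2$. Xu and Zhao \cite{XZ} then replaced \eqref{dini} by a Dini condition on the $L^2$-mean oscillation, uniform in the center of the ball. For $p>2$ they need a stronger condition and obtain a Wolff potential, and they raise the question of $L^1$-mean oscillation.

For \eqref{model}, each of these hypotheses forces $a$ to be continuous. The linear theory asks for much less: gradients stay bounded when the coefficients are only measurable in one variable, see \cite{CKV,LV,D,DX}. For nonlinear equations of this kind, Calder\'on--Zygmund estimates were obtained by Byun and Kim \cite{BK16} when $p=2$ and by Kim \cite{K} under $p$-growth. Riesz potential estimates are known for parabolic equations with $p=2$ \cite{BK18}. We are not aware of an earlier gradient potential estimate with such coefficients for $p\neq2$.

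A \emph{laminate} in the direction of a unit vector $e$ is an admissible field on $\R^n$ of the form $\bar A(y\cdot e,\xi)$. We say that it is \emph{$\sigma$-regular}, for a modulus $\sigma$, if it is $C^1$ in $\xi$ where $s+|\xi|>0$ and
\begin{equation}\label{sreg}
|D_\xi\bar A(\cdot,\xi)-D_\xi\bar A(\cdot,\eta)|\le\lambda(s+|\xi|)^{p-2}\sigma\Big(\frac{|\xi-\eta|}{s+|\xi|}\Big)\quad\text{for }|\xi-\eta|\le\frac{s+|\xi|}2 .
\end{equation}
We measure the distance from $A$ to laminates by
\begin{equation}\label{beta}
\beta(y)=\sup_{\xi\ne0}\frac{|A(y,\xi)-\bar A(y\cdot e,\xi)|}{(s+|\xi|)^{p-1}},\qquad
\omega_q(x,r;e)=\inf_{\bar A}\Big(\fint_{B_r(x)}\beta^q\Big)^{1/q}.
\end{equation}
Note that $\beta\le4\lambda$. When the infimum is restricted to $\sigma$-regular laminates, we write $\omega_q^\sigma$. The following is our main result.

\begin{theorem}[Interior pointwise gradient estimate]\label{thm}
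Let $p\in(1,\infty)$ and $\gamma>0$. Let $u$ be a solution to \eqref{eq} with an admissible $A$, let $B_R(x)\subset\Omega$, and let $e$ be a unit vector. Define $\omega$ in either of the following ways:
\begin{itemize}
\item[(a)] $\omega(r)=\omega_2(x,r;e)$;
\item[(b)] $\omega(r)=\omega_1^\sigma(x,r;e)$, where $\sigma$ is a Dini modulus.
\end{itemize}
Then for $0<\rho\le R/8$,
\begin{equation}\label{main1}
\Big(\fint_{B_\rho(x)}|\nabla u|^{p-1}\Big)^{\frac1{p-1}}\le C\exp\Big(C\int_\rho^R\omega(r)\,\frac{dr}r\Big)\mathbf M_\gamma(x,R),
\end{equation}
where $C$ depends only on $n,p,\lambda,\gamma$, and in case {\rm(b)} on $\sigma$. In particular, if $x$ is a Lebesgue point of $\nabla u$, then
\begin{equation}\label{main2}
|\nabla u(x)|\le C\exp\Big(C\int_0^R\omega(r)\,\frac{dr}r\Big)\mathbf M_\gamma(x,R).
\end{equation}
\end{theorem}

\begin{remark}
Under \eqref{dini}, the choice $\bar A=A(x,\cdot)$ in (a) gives \cite[Theorem 1.1]{DZ} for all $p>1$ and $\gamma>0$. For \eqref{model} we can use (b) with $\sigma(t)=t$, and then
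\[
\omega(r)\le C\inf_{\bar a}\fint_{B_r(x)}|a(y)-\bar a(y\cdot e)|\,dy,
\]
where $\bar a$ ranges over all measurable functions of one variable. Constant $\bar a$ already give the interior estimate under the $L^1$-mean condition asked about in \cite{XZ}. The hypothesis involves only balls centered at $x$. The direction may change with $x$, and the laminate may change with $r$.
\end{remark}

Some restriction on $A$ is necessary, by the example of Meyers \cite{Me}. The next theorem shows that the exponent $2$ in (a) is optimal, that the Dini condition on $\sigma$ in (b) is necessary, and that the direction cannot be allowed to change with the radius.

\begin{theorem}[Sharpness]\label{sharp}
Let $n=2$, $p\in(1,\infty)$, $s=0$, and $\gamma>0$. Let $\omega(r)$ stand for one of
\begin{itemize}
\item[(i)] $\omega_q(0,r;e_1)$, where $1\le q<2$;
\item[(ii)] $\omega_1^\sigma(0,r;e_1)$, where the modulus $\sigma$ is not Dini;
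\item[(iii)] $\inf_{|e|=1}\omega_2(0,r;e)$.
\end{itemize}
Then for some $\lambda$ there are admissible fields $A^j$, each satisfying $\int_0^1\omega(r)\,dr/r\le1$, and Lipschitz solutions $u_j$ to $\Div A^j(x,\nabla u_j)=0$ in $B_1$, affine near the origin, such that $\int_{B_1}|\nabla u_j|^\gamma$ is bounded and $|\nabla u_j(0)|\to\infty$.
\end{theorem}

The boundary estimates in \cite{DZ,NP23,XZ} require the equation to have the model form near the boundary, and the general case is left open in \cite{DZ}. The obstacle is that reflection makes a general $A$ jump across the boundary. Theorem \ref{thm} allows such jumps. In the next two statements a \emph{graph function} is a $\chi\in C^1(\R^{n-1})$ such that $|\nabla\chi|\le L$ and $\nabla\chi$ has the Dini modulus of continuity $\omega_0$.

\begin{corollary}[Boundary pointwise gradient estimate]\label{bdry}
Let $p\in(1,\infty)$, $\gamma>0$, and $\Omega=\{x\in B_2:x_1>\chi(x')\}$ with a graph function $\chi$. Let $A$ be admissible and satisfy \eqref{dini}, and let $\mu$ be finite. Suppose that $u\in W^{1,p}(\Omega)$ solves \eqref{eq} with the zero Dirichlet or the zero conormal condition on the graph. Then $|\nabla u(x)|\le C\,\mathbf M_\gamma(x,R)$ for all $R\le1$ and all Lebesgue points $x\in\Omega\cap B_1$ of $\nabla u$, where $C=C(n,p,\lambda,\gamma,L,\omega_0)$.
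\end{corollary}

\begin{corollary}[Composite materials]\label{comp}
Let $p\in(1,\infty)$, $\gamma>0$, and $\Omega=B_2$. Let $\chi_1\le\dots\le\chi_N$ be graph functions, $\chi_0=-\infty$, and $\chi_{N+1}=\infty$. Suppose that $A=A^i$ where $\chi_i(x')<x_1<\chi_{i+1}(x')$, and that each $A^i$ is admissible in $B_2$ and satisfies \eqref{dini} and \eqref{sreg} with a Dini modulus $\sigma$. Then solutions to \eqref{eq} satisfy $|\nabla u(x)|\le C\,\mathbf M_\gamma(x,R)$ for all $R\le1$ and all Lebesgue points $x\in B_1$ of $\nabla u$. The constant $C=C(n,p,\lambda,\gamma,L,\omega_0,\sigma,N)$ does not depend on the distances between the interfaces.
\end{corollary}

We now outline the proof. The arguments of \cite{DM,KM,DZ} rest on the decay of the oscillation of the gradient for the frozen equation. For laminates the gradient is discontinuous, and its normal component does not solve the linearized equation. We therefore measure, in a small Lebesgue exponent as in \cite{DK,NP20,DZ}, the distance from $u$ itself to solutions whose gradient depends on one variable. If $u$ is close to such a solution of unit size, this distance decays with errors that are linear in $|\mu|$ and $\omega$. In case (a) we show this by compactness, after making the laminate uniformly elliptic away from the given slope, in the spirit of \cite{Sa,CF}. In case (b) we linearize and use the weak type $(1,1)$ method of \cite{DK,DX}. The Dini condition on $\sigma$ is what allows the linearization error to be absorbed. For the degenerate homogeneous equation we then only need one scale at which the solution is close to a one-dimensional one, and the tangential derivatives suffice to find it. The proof uses De Giorgi--Nash--Moser theory and does not cover systems.

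Section \ref{s2} contains energy and comparison estimates. The decay estimate is proved in Section \ref{s3}, and the homogeneous equation is studied in Section \ref{s4}. Theorem \ref{thm}, its corollaries, and Theorem \ref{sharp} are proved in Sections \ref{s5}, \ref{s6}, and \ref{s7}.

\section{Energy and comparison estimates}\label{s2}
In Sections \ref{s2}--\ref{s5} the base point is the origin and $e=e_1$. We write $x=(x_1,x')$, $\nabla'=\nabla_{x'}$, $\bar p=\max\{p,2\}$, $n'=n/(n-1)$, and $T_k$ for truncation at the levels $\pm k$. We put $q=2$ in case (a) and $q=1$ in case (b). By H\"older's inequality we may assume that $\gamma\le\min\{1/2,(p-1)/20\}$. Constants $c,C$ depend on the quantities listed in Theorem \ref{thm}, and on $K$ in statements that contain a bound $K$. Let
\[
\|f\|_{t,r}=\Big(\fint_{B_r}|f|^t\Big)^{1/t},\qquad m(r)=\frac{|\mu|(B_r)}{r^{n-1}},\qquad\Lambda(r)=\frac1r\inf_{c\in\R}\|u-c\|_{\gamma,r}.
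\]
The functions $r^{n-1}m$, $r^{n/q}\omega$, and $r^{1+n/\gamma}\Lambda$ are nondecreasing. Hence, for $\theta\le1$,
\begin{equation}\label{doub}
m(r)+\omega(r)\le C\int_r^{2r}(m+\omega)\,\frac{dt}t,\qquad\Lambda(\theta r)\le\theta^{-1-n/\gamma}\Lambda(r).
\end{equation}
By \emph{scaling} we mean the replacement of $u$, $A$, $s$ by $u(rx)/(\kappa r)$, $\kappa^{1-p}A(rx,\kappa\xi)$, $s/\kappa$. It preserves \eqref{growth}, \eqref{mono}, and \eqref{sreg}. It turns $\Lambda(t)$, $m(t)$, $\omega(t)$ into $\kappa^{-1}\Lambda(rt)$, $\kappa^{1-p}m(rt)$, $\omega(rt)$.

The measure enters only through the inequality $|\int\langle A(x,\nabla u),\nabla\varphi\rangle|\le\|\varphi\|_{L^\infty}|\mu|(B)$, valid for bounded $\varphi\in W_0^{1,p}(B)$. We also recall from \cite[Chapters 6 and 7]{G} that, for some $p_1=p_1(n,p,\lambda)>p$, solutions to $\Div A(x,\nabla w)=0$ in $B_1$ satisfy
\begin{equation}\label{std}
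\|w\|_{L^\infty(B_r)}+\|\nabla w\|_{p_1,r}\le C_r(\|w\|_{\gamma,1}+s),\qquad 0<r<1.
\end{equation}

Let $\bar A$ be a laminate and $(t,\xi')\in\R\times\R^{n-1}$. By \eqref{mono}, the equation $\bar A_1(x_1,(b,\xi'))=t$ defines a measurable function $b(x_1)$. We call
\[
\ell(x)=c+\int_0^{x_1}b+\xi'\cdot x'
\]
a \emph{layered solution} for $\bar A$, with data $\mathbf d(\ell)=(t,\xi')$ and size $\sz\ell=s+|t|^{1/(p-1)}+|\xi'|$. Clearly $\Div\bar A(x_1,\nabla\ell)=0$.

\begin{lemma}\label{layer}
We have $c\sz\ell\le s+|\nabla\ell|\le C\sz\ell$ and $\sz\ell\le C(s+\osc_{B_1}\ell)$. If $\xi=(\xi_1,\xi')$, then
\begin{equation}\label{stab}
(s+|\xi|+|\nabla\ell|)^{p-2}|\xi-\nabla\ell|\le\lambda|\bar A_1(x_1,\xi)-t|.
\end{equation}
\end{lemma}
\begin{proof}
Inequality \eqref{stab} is a case of \eqref{mono}. With $\xi_1=0$ it gives $|b|\le C\sz\ell$, while \eqref{growth} gives $|t|\le2\lambda(s+|\nabla\ell|)^{p-1}$. This proves the first claim. Next, $|\xi'|\le\osc_{B_1}\ell$, which proves the second claim if $|t|\le2\lambda(s+|\xi'|)^{p-1}$. Otherwise $b$ has the sign of $t$ everywhere, so that $\int_{-1}^1|b|\le\osc_{B_1}\ell$, and we use the first claim.
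\end{proof}

Let $g(t)=(1+t)^{p-2}t$ and $G(t)=tg(t)$. For $k\ge1$ we have $k^{\min\{p,2\}-1}g(t)\le g(kt)\le k^{\bar p-1}g(t)$. It follows that
\begin{equation}\label{young}
G(kt)\le k^{\bar p}G(t),\qquad g(a)b+ag(b)\le\ep G(a)+C_\ep G(b).
\end{equation}
We consider pairs $(z,V)$ such that, for some function $f$ with $0\le f\le K$,
\begin{equation}\label{struct}
\langle V,\nabla z\rangle\ge K^{-1}G(|\nabla z|)-Kf^2,\qquad|V|\le K\big(g(|\nabla z|)+f\big).
\end{equation}
Since $f$ is bounded, $g(f)$ and $G(f)$ are comparable to $f$ and $f^2$. There are two examples. If $s\le C$, we can take $z=u$, $V=A(x,\nabla u)$, and $f=1$. If $c\le s+|\nabla v|\le C$, we can take
\begin{equation}\label{ex}
z=u-v,\qquad V=A(x,\nabla u)-\bar A(x_1,\nabla v),\qquad f=\beta,
\end{equation}
because $s+|\nabla u|+|\nabla v|$ is then comparable to $1+|\nabla z|$. The next lemma is a variant of the usual Caccioppoli inequality for measure data; compare \cite[Section 2]{NP23}. What matters is that it is quadratic in $\|z\|_{\gamma,1}$.

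\begin{lemma}\label{energy}
Let $z\in W^{1,p}(B_1)$ and $V$ satisfy \eqref{struct} and $-\Div V=\mu$ in $B_1$. Suppose that $X:=\|z\|_{\gamma,1}^2+m(1)+\|f\|_{2,1}^2\le K$. Then for $k\ge1$,
\begin{gather}
\int_{B_{3/4}\cap\{|z|\le k\}}G(|\nabla z|)\le CXk^{\frac{p+1}2},\qquad|B_{3/4}\cap\{|z|>k\}|\le CXk^{-\frac{p-1}2},\label{en1}\\
\|T_1z\|_{2n',3/4}^2\le CX,\qquad\|\nabla z\|_{p-1,3/4}\le C.\label{en2}
\end{gather}
\end{lemma}
\begin{proof}
For a small $\tau\in(0,\frac{p-1}2]$ put
\[
\varrho=(1+|z|)^{-1-\tau},\qquad\Phi=\varrho\,G(|z|),\qquad\psi=\int_0^z(1+|t|)^{-1-\tau}dt.
\]
Then $\Phi\ge cz^2$ where $|z|\le1$, and $\Phi\ge c|z|^{(p-1)/2}$ elsewhere. Also $|\psi|\le C$, $\psi^2\le C\Phi$, and $|\psi|/\varrho\le C|z|(1+|z|)^\tau$. Let $3/4\le r<r'\le1$, and let $\eta$ be a cutoff function between $B_r$ and $B_{r'}$. We test the equation with $\psi\eta^{\bar p}$ and apply \eqref{young} with $a=|\nabla z|$ and $b=|\psi||\nabla\eta|/(\varrho\eta)$. This gives
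\[
\int\varrho\,G(|\nabla z|)\eta^{\bar p}\le CX+\frac C{(r'-r)^{\bar p}}\int_{B_{r'}}\Phi\,(1+|z|)^{\tau\bar p}.
\]
Moreover $|\nabla\Phi|\le C\varrho\,g(|z|)|\nabla z|\le C\varrho\,G(|\nabla z|)+C\Phi$. By the Sobolev inequality for $\Phi\eta^{\bar p}\in W_0^{1,1}$, the bounded function $J(r)=\|\Phi\|_{L^{n'}(B_r)}+\int_{B_r}\varrho\,G(|\nabla z|)$ satisfies
\[
J(r)\le CX+\frac C{(r'-r)^{\bar p}}\int_{B_{r'}}(\Phi+\Phi^{1+\tau_1}),\qquad\tau_1=\frac{2\tau\bar p}{p-1}.
\]
Let $\gamma_1=\gamma/\bar p$. As $\Phi\le C(z^2+|z|^{\bar p})$ and $X\le K$, we have $\|\Phi\|_{\gamma_1,1}\le CX$. For $\nu\in\{1,1+\tau_1\}$ the number $a=n'(\nu-\gamma_1)/(n'-\gamma_1)$ is less than $1$ if $\tau$ is small, and H\"older's inequality gives
\[
\int_{B_{r'}}\Phi^\nu\le CJ(r')^aX^{\nu-a}\le CJ(r')^aX^{1-a}.
\]
Thus $J(r)\le\frac12J(r')+C(r'-r)^{-C}X$, and $J(3/4)\le CX$ by \cite[Lemma 6.1]{G}. The first three estimates follow. For the last one we use $|\nabla z|^{p-1}\le\varrho^{1-p}+C\varrho\,G(|\nabla z|)$, and $\varrho^{1-p}\le C(1+\Phi^{n'})$ for small $\tau$.
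\end{proof}

The first estimate below is essentially known \cite{BG,DM,NP23}. We include a short proof that covers all $p$ and $s$.

\begin{lemma}\label{compar}
Let $u\in W^{1,p}(B_1)$ solve \eqref{eq} with $m:=m(1)\le1$, and let $w\in u+W_0^{1,p}(B_{3/4})$ solve $\Div A(x,\nabla w)=0$.
\begin{itemize}
\item[(i)] If $s+\|u\|_{\gamma,1}\le K$, then $\|u-w\|_{\gamma,3/4}\le Cm^{1/(\bar p-1)}$.
\item[(ii)] If $\ell$ is a layered solution for $\bar A$ with $\frac12\le\sz\ell\le2$ and $E:=\|u-\ell\|_{\gamma,1}\le1$, then $\|u-w\|_{\gamma,3/4}\le C(m+E^2+\|\beta\|_{2,1}^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
We work in $B_{3/4}$ and may assume that $D=u-w\not\equiv0$. Let $H=s+|\nabla u|+|\nabla w|$ and $Q=H^{p-2}|\nabla D|^2$.

\emph{Case 1: $p\le2$.} Here (ii) follows from (i), applied to $u-\ell(0)$. Testing with $T_kD$ gives $\int_{\{|D|<k\}}Q\le Ckm$. Since $H\le s+2|\nabla u|+|\nabla D|$, Young's inequality gives
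\[
|\nabla D|\le CQ^{1/p}+CQ^{1/2}(1+|\nabla u|)^{(2-p)/2}.
\]
For $l\ge1$, let $\zeta$ be the piecewise linear function equal to $1$ on $[-l,l]$ and to $0$ outside $[-2l,2l]$. By \eqref{en1}, $\int_{\{|u|\le2l\}}(1+|\nabla u|)^p\le Cl^{(p+1)/2}$. The Poincar\'e inequality for $\zeta(u)T_kD\in W_0^{1,1}$ therefore yields
\[
\int\zeta(u)|T_kD|\le C(km)^{1/p}+C(km)^{1/2}l+Ck\,l^{-\frac{p-1}{2p}}.
\]
Take $k=Nm$ and $l=N^{1/4}$ with $N\ge1$. Dividing by $k$, and using $m^{2/p-1}\le1$ and the second bound in \eqref{en1}, we get $|\{|D|\ge Nm\}|\le CN^{-(p-1)/16}$. This proves (i), because $\gamma<(p-1)/16$.

\emph{Case 2: $p>2$.} Let $k=\int|\nabla D|$. Testing with $\int_0^D(k+|t|)^{-n'}dt$ gives $\int Q(k+|D|)^{-n'}\le Cmk^{1-n'}$. By the Sobolev inequality $\int(k+|D|)^{n'}\le Ck^{n'}$, and so $\int Q^{1/2}\le C(mk)^{1/2}$. For any $\nu>0$ we have $|\nabla D|\le\nu1_{\{H<\nu\}}+\nu^{(2-p)/2}Q^{1/2}$. Therefore
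\[
\|D\|_{1,3/4}\le Ck\le C\nu|\{H<\nu\}|+C\nu^{2-p}m .
\]
For (i) take $\nu=m^{1/(p-1)}$. For (ii) take a constant $\nu$ with $2\nu\le s+|\nabla\ell|$. Then $\{H<\nu\}\subset\{|\nabla u-\nabla\ell|\ge\nu\}$, and we bound the measure of this set by \eqref{en1} with $k=1$, applied to \eqref{ex} with $v=\ell$.
\end{proof}

We will use a form of Simon's absorption lemma \cite{Si} twice.

\begin{lemma}\label{absorb}
Let $S$ be a bounded nonnegative function of the balls contained in $B_1$, and let $b\ge0$. Suppose that
\begin{align*}
S(B_r(y))&\le K\sup_{\bar y\in B_r(y)}S(B_{r/4}(\bar y))&&\text{if }B_{2r}(y)\subset B_1,\\
S(B_{r/2}(y))&\le\ep S(B_r(y))+Nr^{-b}&&\text{if }B_r(y)\subset B_1.
\end{align*}
If $2^{b+1}K\ep\le1$, then $S(B_{1/2})\le2^{2b+1}KN$.
\end{lemma}
\begin{proof}
The number $\bar S=\sup\{r^bS(B_r(y)):B_{2r}(y)\subset B_1\}$ is finite, and the two hypotheses give $\bar S\le2^bK(\ep\bar S+N)$.
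\end{proof}

\section{An oscillation estimate near layered solutions}\label{s3}
We start with two known facts about uniformly elliptic laminates; compare \cite{CKV,D,BK16} for the first and \cite{DK,DX} for the second.

\begin{lemma}\label{unif}
Let $\cB$ be a laminate which is admissible with $(2,0,K)$ in place of $(p,s,\lambda)$. Let $h\in W^{1,2}(B_1)$ solve $\Div\cB(x_1,\nabla h)=0$, and set $W=(\cB_1(x_1,\nabla h),\nabla'h)$. Then for some $\alpha=\alpha(n,K)\in(0,1)$,
\[
\|\nabla h\|_{L^\infty(B_{1/2})}+\|W\|_{C^\alpha(B_{1/2})}\le C\|h\|_{\gamma,1}.
\]
\end{lemma}
\begin{proof}
Let $\|h\|_{\gamma,1}=1$, so that $\|\nabla h\|_{2,7/8}\le C$ by \eqref{std}. A difference quotient $h_\tau$ of $h$ in a direction $e_i$, $i\ge2$, solves a linear uniformly elliptic equation in divergence form. The De Giorgi--Nash theorem and the Caccioppoli inequality give $\int_{B_r(y)}|\nabla h_\tau|^2\le Cr^{n-2+2\alpha}$ for $y\in B_{5/8}$ and $r\le1/16$. The same bound then holds for $\nabla\nabla'h$ and for the tangential derivatives of $\cB(x_1,\nabla h)$. By the equation, it also holds for $D_1[\cB_1(x_1,\nabla h)]$. Morrey's lemma gives the estimate of $W$. Finally, $\eta\mapsto(\cB_1(x_1,\eta),\eta')$ is uniformly bi-Lipschitz and fixes $0$, so $|\nabla h|\le C|W|$.
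\end{proof}

\begin{lemma}\label{weak}
Let $\cB(x_1,\eta)=M(x_1)\eta$ be as in Lemma \ref{unif}. Suppose that $z\in W^{1,1}(B_1)$, $\Div(M\nabla z+F)=0$ in $B_1$, and $\|F\|_{L^1(B_1)}<X$. Then $z=h+v$, where $h\in W^{1,2}(B_1)$ solves $\Div(M\nabla h)=0$ and
\[
|B_1\cap\{|v|+|\nabla v|>t\}|\le CX/t\quad\text{for all }t>0.
\]
In particular $\|v\|_{\gamma,1}\le CX$.
\end{lemma}
\begin{proof}
We can approximate $z$ in $W^{1,1}$ by smooth functions, and $M\nabla z+F$ in $L^1$ by smooth divergence-free fields, and put the error in $z$ into $v$. So we may assume that $z\in W^{1,2}$ and $F\in L^2$. Extend $F$ by zero, let $v\in W_0^{1,2}(B_{10n})$ solve $\Div(M\nabla v+F)=0$, and set $h=z-v$.

Let $N(x_1)$ be the inverse of the matrix of $\eta\mapsto((M^T\eta)_1,\eta')$, and put $f=N^TF$. The linear map $f\mapsto(v,\nabla v)$ is bounded from $L^2((-1,1)^n)$ to $L^2$. Suppose that $f$ has mean zero and is supported in $B_r(y)$, where $y\in(-1,1)^n$. For $4r\le\rho\le11n$, let $(\phi_0,\phi)$ be bounded by $1$ and supported in $B_{2\rho}(y)\setminus B_\rho(y)$. Let $\psi\in W^{1,2}_0(B_{10n})$ solve $-\Div(M^T\nabla\psi)=\phi_0-\Div\phi$. Then $\|\nabla\psi\|_{L^2}\le C\rho^{n/2}$. By Lemma \ref{unif} in $B_{\rho/2}(y)$, we have $\nabla\psi=NW$ with $[W]_{C^\alpha(B_{\rho/4}(y))}\le C\rho^{-\alpha}$. Hence
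\[
\Big|\int\phi_0v+\langle\phi,\nabla v\rangle\Big|=\Big|\int\langle f,W-W(y)\rangle\Big|\le C(r/\rho)^\alpha\|f\|_{L^1}.
\]
Summing over dyadic $\rho$, we obtain $\int_{B_{10n}\setminus B_{4r}(y)}(|v|+|\nabla v|)\le C\|f\|_{L^1}$. The Calder\'on--Zygmund decomposition now shows that the map is of weak type $(1,1)$.
\end{proof}

For the rest of this section, laminates $\bar A$ are $\sigma$-regular in case (b), and we put $\sigma=0$ in case (a). Let $\ell$ be a layered solution for $\bar A$ with $\frac12\le\sz\ell\le2$. Fix a constant $c_0>0$ with $s+|\nabla\ell|\ge2c_0$, and let
\[
\cB^0(x_1,\eta)=\bar A(x_1,\nabla\ell+\eta)-\bar A(x_1,\nabla\ell).
\]
This field is Lipschitz and strongly monotone on $\{|\eta|\le c_0\}$. Let $\pi$ be the nearest point projection onto that ball, and define
\[
\cB(x_1,\eta)=\begin{cases}\cB^0(x_1,\pi\eta)+C_0(\eta-\pi\eta)&\text{in case (a)},\\ D_\xi\bar A(x_1,\nabla\ell)\eta&\text{in case (b)}.\end{cases}
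\]
If the constant $C_0$ is large, then $\cB$ is as in Lemma \ref{unif}. Indeed, in case (a), put $a=\pi\eta-\pi\bar\eta$ and $b=\eta-\bar\eta-a$. Then $\langle a,b\rangle\ge0$, and so
\[
\langle\cB(x_1,\eta)-\cB(x_1,\bar\eta),a+b\rangle\ge c|a|^2-C|a||b|+C_0|b|^2\ge\tfrac c4|a+b|^2.
\]
In both cases,
\begin{equation}\label{taylor}
|\cB^0(x_1,\eta)-\cB(x_1,\eta)|\le C\sigma(|\eta|)|\eta|\quad\text{for }|\eta|\le c_0.
\end{equation}

\begin{lemma}\label{approx}
For every $\kappa>0$ there is $\ep\in(0,1)$ with the following property. Suppose that $w=\ell+z\in W^{1,p}(B_{3/4})$ solves $\Div A(x,\nabla w)=0$ and that, for some $E\in(0,\ep]$,
\[
\|z\|_{\gamma,3/4}\le E,\qquad\|\beta\|_{q,3/4}\le\ep E.
\]
Then $\|z-h\|_{\gamma,1/4}\le\kappa E$ for some solution $h\in W^{1,2}(B_{1/4})$ to $\Div\cB(x_1,\nabla h)=0$.
\end{lemma}
\begin{proof}
Let $B=B_{1/2}$. By \eqref{std}, $|z|\le C$ in $B$. Lemma \ref{energy}, scaled to $B_{3/4}$, then gives
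\begin{equation}\label{zen}
\int_BG(|\nabla z|)+\|z\|_{L^{2n'}(B)}^2\le C\big(E^2+\|\beta\|_{2,3/4}^2\big).
\end{equation}

\emph{Case} (a). Suppose that the claim fails along a sequence $\ep_j\to0$, and attach the index $j$ to all the objects involved, including $s$. We use the following observation. Let $\eta\ge0$ be bounded and continuous, let $y_j/E_j\to Y$ in $L^2(B)$, and suppose that $\int_BG(|\nabla y_j|)\eta\le(l+o(1))E_j^2$. Then
\begin{equation}\label{lsc}
\int_B|\nabla Y|^2\eta\le Cl.
\end{equation}
To see this, note that $|\nabla y_j|^2\le CG(|\nabla y_j|)$ where $|\nabla y_j|\le1$, and $|\nabla y_j|\le CG(|\nabla y_j|)$ elsewhere. So the part of $\nabla y_j/E_j$ on the second set tends to zero in $L^1(\eta\,dx)$, and weak lower semicontinuity applies to the rest.

By \eqref{zen}, $z_j/E_j$ is bounded in $W^{1,1}(B)\cap L^{2n'}(B)$. Along a subsequence it converges in $L^2(B)$ to some $Z$, and $Z\in W^{1,2}(B)$ by \eqref{lsc}. Let $h_j\in E_jZ+W_0^{1,2}(B)$ solve $\Div\cB^j(x_1,\nabla h_j)=0$. Then $h_j/E_j$ is bounded in $W^{1,2}(B)$, and locally bounded in $W^{1,\infty}$ by Lemma \ref{unif}. Put $y_j=z_j-h_j$. Along a further subsequence, $y_j/E_j\to Y$ in $L^2(B)$, with $Y\in W_0^{1,2}(B)$.

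Fix a Lipschitz function $0\le\eta\le1$ with compact support in $B$. For large $j$ we have $|\nabla h_j|\le c_0$ near its support. There $v_j=\ell_j+h_j$ solves $\Div\bar A^j(x_1,\nabla v_j)=0$ and $c_0\le s_j+|\nabla v_j|\le C$. Thus $y_j=w_j-v_j$ is of the form \eqref{ex}, with $\Div V=0$. Testing with $y_j\eta^{\bar p}$ and using \eqref{young}, we find
\[
\int_BG(|\nabla y_j|)\eta^{\bar p}\le C\int_B\beta_j^2+C\int_B(1+|y_j||\nabla\eta|)^{p-2}y_j^2|\nabla\eta|^2.
\]
On the support of $\eta$, the functions $y_j$ are uniformly bounded and tend to zero in measure. Hence \eqref{lsc} gives
\[
\int_B|\nabla Y|^2\eta^{\bar p}\le C\int_BY^2|\nabla\eta|^2,
\]
with $C$ independent of $\eta$. Take $\eta=\min\{1,(d/t-1)_+\}$, where $d=\operatorname{dist}(\cdot,\partial B)$, and let $t\to0$. Since $Y/d\in L^2(B)$ by Hardy's inequality, the right-hand side tends to zero. So $Y=0$, which contradicts the choice of the sequence.

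\emph{Case} (b). Let $M=D_\xi\bar A(x_1,\nabla\ell)$ and $F=A(x,\nabla w)-\bar A(x_1,\nabla\ell)-M\nabla z$, so that $\Div(M\nabla z+F)=0$. Let $t_0\in(0,c_0]$ and $\Sigma=\int_0^{t_0}\sigma(t)\,dt/t$. From \eqref{taylor} and $\beta(1+|\nabla z|)^{p-1}\le C\beta+CG(|\nabla z|)$ we get
\[
|F|\le CF_0+C_{t_0}\big(\beta+G(|\nabla z|)\big),\qquad F_0=\sigma(|\nabla z|)|\nabla z|1_{\{|\nabla z|\le t_0\}}.
\]
By \eqref{zen} and $\beta^2\le C\beta$, we have $\int_B(\beta+G(|\nabla z|))\le C\ep E$.

For a ball $B'=B_r(y)\subset B$, let $S(B')=\int_{B'}|F|$ and take any $X>S(B')$. Write $z=h+v$ in $B'$ according to Lemma \ref{weak}. Then $|\{|\nabla v|>t\}|\le CX/t$, and by Lemma \ref{unif},
\[
|\nabla h|\le t_1:=C(r^{-1-n/\gamma}E+r^{-n}X)\quad\text{in }B_{r/2}(y).
\]
In this smaller ball, $|\nabla z|\le2|\nabla v|$ wherever $|\nabla z|>2t_1$. Splitting that set dyadically and using the concavity of $\sigma$, we obtain
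\[
\int_{B_{r/2}(y)}F_0\le C\sigma(t_0)t_1r^n+CX\sum_{k\ge0}\sigma(2^{-k}t_0)\le C\Sigma\,(X+r^{-n/\gamma}E).
\]
Consequently $S(B_{r/2}(y))\le C\Sigma\,S(B_r(y))+(C\Sigma+C_{t_0}\ep)Er^{-n/\gamma}$. If $t_0$ is small, Lemma \ref{absorb} in $B$ gives $S(B_{1/4})\le(C\Sigma+C_{t_0}\ep)E$. We apply Lemma \ref{weak} in $B_{1/4}$, and choose first $t_0$ and then $\ep$ small.
\end{proof}

\begin{proposition}\label{step}
There are constants $\theta,\ep_1\in(0,1/8)$ such that the following holds. Let $u\in W^{1,p}(B_1)$ solve \eqref{eq}, and let $\ell$ be a layered solution for $\bar A$ with $\frac12\le\sz\ell\le2$. Suppose that $E=\|u-\ell\|_{\gamma,1}\le\ep_1$, and put $\delta=m(1)+\|\beta\|_{q,1}$. Then there is a layered solution $\ell'$ for $\bar A$ with
\[
|\mathbf d(\ell')-\mathbf d(\ell)|\le CE,\qquad\theta^{-1}\|u-\ell'\|_{\gamma,\theta}\le\tfrac14E+C\delta.
\]
\end{proposition}
\begin{proof}
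If $\delta\ge\ep_1E$, we take $\ell'=\ell$. Otherwise, Lemma \ref{compar}(ii) gives $\|u-w\|_{\gamma,3/4}\le C\ep_1E$. Let $\kappa\in(0,1)$. If $\ep_1$ is small, Lemma \ref{approx}, with $CE$ in place of $E$, provides a solution $h$ to $\Div\cB(x_1,\nabla h)=0$ such that
\[
\|u-\ell-h\|_{\gamma,1/4}\le C(\kappa+\ep_1)E,\qquad\|h\|_{\gamma,1/4}\le CE.
\]
With $W$ as in Lemma \ref{unif}, let $k$ be the layered solution for $\cB$ with data $W(0)$ and $k(0)=h(0)$. Then $|W(0)|+|\nabla k|\le CE$ and $|\nabla h-\nabla k|\le C|W-W(0)|$. So $|h-k|\le C\theta^{1+\alpha}E$ in $B_\theta$.

Let $\ell'$ be the layered solution for $\bar A$ with data $\mathbf d(\ell)+W(0)$ which agrees with $\ell+k$ at the origin. By \eqref{stab} with $\xi=\nabla\ell+\nabla k$ and by \eqref{taylor}, $|\nabla(\ell+k-\ell')|\le C\sigma(E)E$. Altogether,
\[
\theta^{-1}\|u-\ell'\|_{\gamma,\theta}\le C\theta^\alpha E+C\theta^{-1-n/\gamma}\big(\kappa+\ep_1+\sigma(\ep_1)\big)E.
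\]
We choose $\theta$, $\kappa$, and $\ep_1$ small, in this order.
\end{proof}

\begin{proposition}\label{iter}
There is a constant $\ep_0\in(0,1)$ such that the following holds. Let $u\in W^{1,p}(B_1)$ solve \eqref{eq}, let $\ell$ be a layered solution for $\bar A$ with $\sz\ell=1$, and let $\rho\in(0,1]$. If
\[
\|u-\ell\|_{\gamma,1}+m(1)+\|\beta\|_{q,1}+\int_\rho^1(m+\omega)\,\frac{dt}t\le\ep_0,
\]
then $\Lambda(\rho)\le C$.
\end{proposition}
\begin{proof}
Let $r_j=\theta^j$, and consider only indices with $r_j\ge\rho$. Put $\bar A^0=\bar A$. For $j\ge1$ choose laminates $\bar A^j$ whose distances $\beta_j$ from $A$ satisfy $\|\beta_j\|_{q,r_j}\le\omega(r_j)+2^{-j}\ep_0$. By \eqref{doub}, the numbers $\delta_j=m(r_j)+\|\beta_j\|_{q,r_j}$ have sum at most $C\ep_0$. Starting from $\ell_0=\ell$, we construct layered solutions $\ell_j$ for $\bar A^j$ such that $E_j=r_j^{-1}\|u-\ell_j\|_{\gamma,r_j}$ obeys
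\begin{equation}\label{rec}
E_{j+1}\le\tfrac12E_j+C(\delta_j+\delta_{j+1}),\qquad|\mathbf d(\ell_{j+1})-\mathbf d(\ell_j)|\le CE_j.
\end{equation}

Suppose that $\ell_0,\dots,\ell_j$ have been found. Summing \eqref{rec} gives $\sum_{i\le j}E_i+|\mathbf d(\ell_j)-\mathbf d(\ell)|\le C\ep_0$. If $\ep_0$ is small, Proposition \ref{step} applies in $B_{r_j}$ and gives $\ell'$, and both $\ell_j$ and $\ell'$ have size in $[\frac12,2]$. Let $\ell_{j+1}$ be the layered solution for $\bar A^{j+1}$ with the same data as $\ell'$ and the same mean over $B_{r_{j+1}}$. By \eqref{stab}, $|\nabla\ell'-\nabla\ell_{j+1}|\le C(\beta_j+\beta_{j+1})$. The Poincar\'e inequality and the elementary bound $(a^\gamma+b^\gamma)^{1/\gamma}\le2a+Cb$ now give \eqref{rec}.

It follows that $\Lambda(r_j)\le C(E_j+\sz{\ell_j})\le C$ for all these $j$, and \eqref{doub} completes the proof.
\end{proof}

\section{The homogeneous equation for a laminate}\label{s4}
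In this section $\bar A$ is an arbitrary laminate, and we consider
\begin{equation}\label{hom}
\Div\bar A(x_1,\nabla v)=0.
\end{equation}
A Lipschitz bound for \eqref{hom} underlies \cite{K}. We derive it from Proposition \ref{iter}, along with the approximation property that we need.

\begin{proposition}\label{flat}
Let $v\in W^{1,p}(B_1)$ solve \eqref{hom}, with $s+\|v\|_{\gamma,1}\le K$. Then $|\nabla v|\le C$ in $B_{1/2}$. Moreover, for each $\ep>0$ there is $\theta_0>0$, depending only on $\ep,n,p,\lambda,\gamma,K$, such that
\[
\|v-\ell\|_{L^\infty(B_r)}\le\ep r
\]
for some $r\in[\theta_0,1/8]$ and some layered solution $\ell$ with $\sz\ell\le C$. Here $C$ is independent of $\ep$.
\end{proposition}

We first show that it is enough to control the tangential gradient.

\begin{lemma}\label{cyl}
Given $K,\ep>0$, there is $\delta>0$ with the following property. If $v$ solves \eqref{hom} in $B_4$ and, for some $\xi'\in\R^{n-1}$,
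\[
s+|\nabla v|+|\xi'|\le K,\qquad\|\nabla'v-\xi'\|_{1,4}\le\delta,
\]
then $\|v-\ell\|_{L^\infty(B_1)}\le\ep$ for a layered solution $\ell$ with $\sz\ell\le C(p,\lambda)K$.
\end{lemma}
\begin{proof}
Below, $o(1)$ tends to zero with $\delta$, uniformly in $v$, $\bar A$, and $s$. Fix a nonnegative $\psi(x')\in C_0^\infty(\{|x'|<2\})$ with integral $1$ which is positive for $|x'|\le1$. Fix also a nonnegative $\zeta(x_1)\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let
\[
\bar v(x)=\xi'\cdot x'+\int\big(v(x_1,y')-\xi'\cdot y'\big)\psi(y')\,dy',\qquad z=v-\bar v.
\]
Then $\nabla\bar v$ is bounded and depends only on $x_1$, and $\int z\psi\,dx'=0$ for each $x_1$. By the Poincar\'e inequality in $x'$, both $z$ and $\nabla'z$ are $O(\delta)$ in $L^1(\{|x_1|<2,|x'|<2\})$.

Testing \eqref{hom} with $z\psi\zeta$ gives $\int\langle\bar A(x_1,\nabla v),\nabla z\rangle\psi\zeta=O(\delta)$. The same is true with $\nabla\bar v$ in place of $\nabla v$, because the term containing $D_1z$ vanishes after integration in $x'$. By \eqref{mono}, $\int|\nabla z|^{\bar p}\psi\zeta=O(\delta)$. As the gradients are bounded, $\nabla z$ and $F=\bar A(x_1,\nabla v)-\bar A(x_1,\nabla\bar v)$ are $o(1)$ in $L^1((-1,1)\times\{\psi>0\})$.

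Let $U(x_1)=\int\bar A_1(x_1,\nabla v)\psi\,dx'$. By \eqref{hom}, $U'=\sum_{i\ge2}\int F_iD_i\psi\,dx'$, which is $o(1)$ in $L^1(-1,1)$. Hence $\bar A_1(x_1,\nabla\bar v)-U(0)=o(1)$ in $L^1(-1,1)$. Let $\ell$ have data $(U(0),\xi')$, with $\ell(0)=v(0)$. By \eqref{stab}, $\nabla\bar v-\nabla\ell=o(1)$ in $L^1(B_1)$. Thus $\nabla(v-\ell)$ is bounded and is $o(1)$ in $L^1(B_1)$, hence also in $L^{2n}(B_1)$. Morrey's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
\emph{Step 1: Regularization.} By Lemma \ref{cyl}, it suffices to prove the Lipschitz bound and the following claim: for each $\delta\in(0,1)$ there is $J=J(\delta)$ such that
\begin{equation}\label{tang}
\|\nabla'v-\xi'\|_{1,\rho}\le C\delta\quad\text{for some }|\xi'|\le C\text{ and }\rho\in\{4^{-2},\dots,4^{-J}\}.
\end{equation}
Let $\bar A^j$ be the mollification of $\bar A$ in $(x_1,\xi)$ at scale $1/j$. It is admissible with $s+1/j$ and $C\lambda$ in place of $s$ and $\lambda$. For almost every $x_1$ it converges to $\bar A$ locally uniformly in $\xi$, and so $\bar A^j(x_1,\nabla v)\to\bar A(x_1,\nabla v)$ in $L^{p/(p-1)}$. By \eqref{mono}, the solutions for $\bar A^j$ with boundary values $v$ converge to $v$ in $W^{1,p}(B_1)$. Both assertions survive this limit, so we may assume that $\bar A$ is one of the mollified fields.

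Then $v\in C^1(B_1)$ by \cite{T}. For $e\in\{\pm e_2,\dots,\pm e_n\}$, difference quotients show that $D_ev\in W^{1,2}_{\rm loc}$ solves the linear equation with coefficient matrix $D_\xi\bar A(x_1,\nabla v)$. In a ball where $s+|\nabla v|\le C$, this matrix is uniformly elliptic on $\{D_ev>\nu\}$ for each $\nu>0$. We replace it by the identity off that set. Then
\[
y_e=(D_ev-\nu)_+
\]
is a subsolution in that ball of a uniformly elliptic equation, with constants depending on $\nu$ but not on the mollification.

\emph{Step 2.} We claim that there is a constant $\delta_0>0$ such that
\begin{equation}\label{small}
|\nabla v|\le1\text{ in }B_1\quad\text{and}\quad s+\osc_{B_1}v\le\delta_0\quad\Longrightarrow\quad|\nabla v(0)|\le1/4 .
\end{equation}
Under these hypotheses $\|\nabla v\|_{p,3/4}\le C\delta_0$ by \eqref{std}. The local maximum principle \cite[Theorem 8.17]{GT} for $y_e$ gives
\begin{equation}\label{tsmall}
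|\nabla'v|\le C\nu+C_\nu\delta_0\quad\text{in }B_{1/2}.
\end{equation}
Let $\kappa\in(0,1/4]$ and $\delta_0\le\kappa/8$, and suppose that $|\nabla v(0)|>\kappa$. By continuity, $\osc_{B_r}v=\kappa r$ for some $r\in(0,1)$, and necessarily $r\le\delta_0/\kappa\le1/8$. The scaled solution $\tilde v=v(r\,\cdot)/(\kappa r)$ has oscillation $1$ in $B_1$, and $|\nabla\tilde v|\le1/\kappa$ in $B_4$.

Given $\ep\le1/4$, we choose $\nu$ and then $\delta_0$ small in terms of $\kappa$ and $\ep$. Then \eqref{tsmall} and Lemma \ref{cyl} provide a layered solution $\ell$ with $\|\tilde v-\ell\|_{L^\infty(B_1)}\le\ep$. Since $\frac12\le\osc_{B_1}\ell\le2$ and $s/\kappa\le1$, Lemma \ref{layer} gives $c\le\sz\ell\le C$ with constants independent of $\kappa$. Take $\ep\le c\ep_0$. After scaling by $\sz\ell$, case (a) of Proposition \ref{iter} applies with $A=\bar A$, $\mu=0$, and any $\rho$. Letting $\rho\to0$, we get $|\nabla\tilde v(0)|\le C_1$, with $C_1\ge1$ independent of $\kappa$. The choice $\kappa=1/(4C_1)$ proves \eqref{small}.

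\emph{Step 3: The Lipschitz bound.} By \eqref{std}, $|v|\le C$ in $B_{3/4}$. Let $d(x)=3/4-|x|$, and let $x_0$ maximize $d|\nabla v|$ over $\overline{B_{3/4}}$. We may assume that the maximum is positive. In the ball of radius $r=d(x_0)/2$ about $x_0$ we have $|\nabla v|\le\kappa:=2|\nabla v(x_0)|$. After scaling with these $r$ and $\kappa$, the gradient at the center has length $1/2$. So \eqref{small} forces $C/(\kappa r)>\delta_0$. Therefore $d|\nabla v|\le C$.

\emph{Step 4: Proof of \eqref{tang}.} Take $\nu=\delta$ and let $M_e(r)=\sup_{B_r}y_e$. These functions are nondecreasing and bounded by $C$ for $r\le1/2$. Hence there is $\rho\in\{4^{-2},\dots,4^{-J}\}$ with $\sum_e(M_e(4\rho)-M_e(\rho))\le C/J$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\[
\|M_e(4\rho)-y_e\|_{1,\rho}\le C_\delta\big(M_e(4\rho)-M_e(\rho)\big)\le\delta
\]
if $J$ is large. Since $|D_iv-y_{e_i}+y_{-e_i}|\le\delta$, we obtain \eqref{tang} with $\xi_i=M_{e_i}(4\rho)-M_{-e_i}(4\rho)$.
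\end{proof}

\section{Interior pointwise gradient estimates}\label{s5}
We first transfer Proposition \ref{flat} to \eqref{eq}.

\begin{lemma}\label{transfer}
For each $\ep>0$ there are $\theta_1,\delta_1>0$ such that the following holds. Let $u\in W^{1,p}(B_1)$ solve \eqref{eq} with $s\le1$ and $\Lambda(1)\le1$, and suppose that $m(1)+\|\beta\|_{1,1}\le\delta_1$ for a laminate $\bar A$. Then $\|u-\ell\|_{\gamma,r}\le\ep r$ for some $r\in[\theta_1,1/4]$ and some layered solution $\ell$ for $\bar A$ with $\sz\ell\le C$.
\end{lemma}
\begin{proof}
After subtracting a constant, $\|u\|_{\gamma,1}\le2$. Let $w$ be as in Lemma \ref{compar}. Then $\|u-w\|_{\gamma,3/4}\le C\delta_1^{1/(\bar p-1)}$, and $\|w\|_{W^{1,p_1}(B_{1/2})}\le C$ by \eqref{std}. Let $v\in w+W_0^{1,p}(B_{1/2})$ solve \eqref{hom}. Testing with $v-w$ gives first $\|\nabla v\|_{p,1/2}\le C$, and then
\[
\int_{B_{1/2}}(s+|\nabla v|+|\nabla w|)^{p-2}|\nabla v-\nabla w|^2\le C\big\|\beta(1+|\nabla w|)^{p-1}\big\|_{p/(p-1),1/2}.
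\]
Since $\beta\le4\lambda$ and $p_1>p$, the right-hand side is at most $C\delta_1^c$. By H\"older's inequality, $\|v-w\|_{W^{1,p}(B_{1/2})}\le C\delta_1^c$ as well. We apply Proposition \ref{flat} to $v$ in $B_{1/2}$, which determines $\theta_1$, and then take $\delta_1$ small.
\end{proof}

\begin{proposition}\label{growthprop}
There is a constant $\delta_*>0$ such that, if $u\in W^{1,p}(B_R)$ solves \eqref{eq}, $0<\rho\le R$, and $\int_\rho^R\omega\,dt/t\le\delta_*$, then
\[
\Lambda(\rho)\le C\Lambda(R)+Cs+C\Big(\int_\rho^Rm(t)\,\frac{dt}t\Big)^{\frac1{p-1}}.
\]
\end{proposition}
\begin{proof}
By \eqref{doub} we may assume that $\rho\le R/2$. By scaling, it suffices to show that $\Lambda(\rho)\le C$ when $\Lambda(R/2)\le1$, $s\le1$, and $\int_\rho^Rm\,dt/t\le\delta_*$. There is a constant $c_1\in(0,1)$ such that $\Lambda(r)\le1$ whenever $\|u-\ell\|_{\gamma,r}\le c_1r$ for a layered solution with $\sz\ell\le c_1$. Let $\theta_1,\delta_1$ be given by Lemma \ref{transfer} for $\ep=c_1\ep_0/2$.

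Suppose that $r\in[\rho,R/2]$ and $\Lambda(r)\le1$. We claim that either $\Lambda(\rho)\le C$, or $\Lambda(r')\le1$ for some $r'\in[\rho,r/4]$. Starting from $r=R/2$, the second alternative can occur only finitely many times, so the claim proves the proposition.

If $\theta_1r<\rho$, the first alternative follows from \eqref{doub}. Otherwise, by \eqref{doub}, we can choose a laminate, $\sigma$-regular in case (b), with $m(r)+\|\beta\|_{q,r}\le C\delta_*$. For small $\delta_*$, Lemma \ref{transfer} gives $r'\in[\theta_1r,r/4]$ and $\ell$ with $\|u-\ell\|_{\gamma,r'}\le\ep r'$ and $\sz\ell\le C$. If $\sz\ell\le c_1$, then $\Lambda(r')\le1$. If $\sz\ell>c_1$, we scale $B_{r'}$ to $B_1$ with $\kappa=\sz\ell$. The sum in the hypothesis of Proposition \ref{iter} is then at most $\ep_0/2+Cc_1^{1-p}\theta_1^{-n}\delta_*$. This is at most $\ep_0$ for small $\delta_*$, and so $\Lambda(\rho)\le C\sz\ell\le C$.
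\end{proof}

To return from $\Lambda$ to the gradient we need a Poincar\'e inequality with exponent $\gamma<1$. For $s=0$ and $p<3/2$ it is found in \cite{NP23}.

\begin{lemma}\label{poin}
If $u\in W^{1,p}(B_1)$ solves \eqref{eq}, then $\Lambda(1/2)\le CN$, where $N=\|\nabla u\|_{\gamma,1}+s+m(1)^{1/(p-1)}$.
\end{lemma}
\begin{proof}
Assume first that $\|u\|_{\gamma,1}+s+m(1)^{1/(p-1)}\le1$, and let $\ep>0$. By \eqref{en1} and $\gamma<(p-1)/2$, there is $k=k(\ep)$ with $\|u-T_ku\|_{\gamma,1/2}\le\ep$ and $\|\nabla T_ku\|_{p,1/2}\le C_\ep$. Interpolation gives $\|\nabla T_ku\|_{1,1/2}\le\ep+C_\ep\|\nabla u\|_{\gamma,1}$. By the usual Poincar\'e inequality for $T_ku$, we get $\Lambda(1/2)\le C\ep+C_\ep\|\nabla u\|_{\gamma,1}$. Subtracting a constant and scaling, we conclude that every solution satisfies $\Lambda(1/2)\le\ep\Lambda(1)+C_\ep N$ for all $\ep>0$.

We apply this in the balls $B_r(y)\subset B_1$. Let $S(B)=\inf_c\int_B|u-c|^\gamma$. Since $\gamma<p-1$, we obtain, for all $\ep>0$,
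\[
S(B_{r/2}(y))\le\ep S(B_r(y))+C_\ep N^\gamma.
\]
It remains to check the first hypothesis of Lemma \ref{absorb}. Cover $B_r(y)$ by $C(n)$ balls $B_{r/8}(y_i)$ with $y_i\in B_r(y)$, and let $c_i$ be an optimal constant for $B^i=B_{r/4}(y_i)$. If two of the covering balls meet, then $|B^i\cap B^j|\ge cr^n$, and so $r^n|c_i-c_j|^\gamma\le C(S(B^i)+S(B^j))$. As $B_r(y)$ is connected, it follows that $S(B_r(y))\le C\max_iS(B^i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $I=\mathbf I_1^R(|\mu|)(0)$, so that $m(r)\le CI$ for $r\le R/2$. By scaling and the second bound in \eqref{en2},
\[
\|\nabla u\|_{p-1,\rho}\le C\big(\Lambda(2\rho)+s+I^{\frac1{p-1}}\big).
\]
Divide $[2\rho,R/4]$ into $k\le1+\delta_*^{-1}\int_\rho^R\omega\,dt/t$ intervals, on each of which the integral of $\omega(t)/t$ is at most $\delta_*$. Using Proposition \ref{growthprop} on each of them, we get
\[
\Lambda(2\rho)\le C^k\big(\Lambda(R/4)+s+I^{\frac1{p-1}}\big).
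\]
Lemma \ref{poin} in $B_{R/2}$ gives $\Lambda(R/4)\le C\,\mathbf M_\gamma(0,R)$. This proves \eqref{main1}, and \eqref{main2} follows as $\rho\to0$.
\end{proof}

\section{Boundary estimates and composite materials}\label{s6}
\begin{proof}[Proof of Corollary \ref{bdry}]
The map $\Psi(x)=(x_1-\chi(x'),x')$ preserves volume and is bi-Lipschitz with constant $1+L$. In the variable $y=\Psi(x)$, the function $\hat u=u\circ\Psi^{-1}$ solves \eqref{eq} with the image measure $\hat\mu$ and the field
\[
\hat A(y,\xi)=D\Psi(x)\,A\big(x,D\Psi(x)^T\xi\big).
\]
This field is admissible with a constant $C\lambda$, and satisfies \eqref{dini} with $C\omega_0$.

Let $Py=(-y_1,y')$. We use the lower signs below for the Dirichlet condition and the upper signs for the conormal condition. For $y_1<0$ define
\[
\hat u(y)=\pm\hat u(Py),\qquad\hat A(y,\xi)=\pm P\hat A(Py,\pm P\xi).
\]
The extended field is admissible. Given $x\in\Omega\cap B_1$, let $\bar y=\Psi(x)$ and $r=R/(1+L)$. The upper part of $B_r(\bar y)$ lies in $\Psi(\Omega\cap B_R(x))$. In every ball centered at $\bar y$, $P$ maps the lower part into the upper part. For $\varphi\in C_0^\infty(B_r(\bar y))$, the function $\varphi\pm\varphi\circ P$ is a legitimate test function in $\{y_1>0\}$. Hence $\hat u\in W^{1,p}(B_r(\bar y))$ solves \eqref{eq} with the measure $\hat\mu\pm P_\#\hat\mu$. The total variation of this measure on $B_t(\bar y)$ is at most $2|\mu|(B_{(1+L)t}(x))$.

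The laminate given by $\hat A((y_1,\bar y'),\xi)$ for $|y_1-\bar y_1|<r$ shows that $\omega_2(\bar y,t;e_1)\le C\omega_0(t)$. We apply \eqref{main1} in case (a), change variables back, and let $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{comp}]
We use the observation from \cite{LV,DX} that nearby ordered graphs are almost parallel. Given $x\in B_1$, choose $k$ minimizing $|\chi_k(x')-x_1|$, and put $\Pi_i(y')=\chi_i(x')+\nabla\chi_k(x')\cdot(y'-x')$. The graphs of the $\Pi_i$ are ordered hyperplanes with a common unit normal $e$. Let $\bar A$ be the laminate equal to $A^i(x,\cdot)$ between the graphs of $\Pi_i$ and $\Pi_{i+1}$.

Let $r\le1$ and $1\le i\le N$. If $|\chi_i(x')-x_1|>(1+L)r$, then $B_r(x)$ lies on the same side of the graphs of $\chi_i$ and $\Pi_i$. Otherwise the nonnegative $C^1$ function $\phi=|\chi_i-\chi_k|$ satisfies $\phi(x')\le Cr$. Moving from $x'$ a distance $\sqrt r$ in the direction of $-\nabla\phi(x')$, we find
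\[
0\le Cr-\sqrt r\,|\nabla\phi(x')|+2\sqrt r\,\omega_0(\sqrt r).
\]
Thus $|\chi_i(y')-\Pi_i(y')|\le Cr(\sqrt r+\omega_0(\sqrt r))$ for $|y'-x'|<r$. At the points of $B_r(x)$ that do not lie between the graphs of $\chi_i$ and $\Pi_i$ for any $i$, we have $\beta\le\omega_0(r)$. It follows that $\omega_1^\sigma(x,r;e)\le C(\sqrt r+\omega_0(\sqrt r))$. This is integrable against $dr/r$, and case (b) of Theorem \ref{thm} applies.
\end{proof}

\section{Sharpness of the assumptions}\label{s7}
We now prove Theorem \ref{sharp}. We put $q=1$ in case (ii) and $q=2$ in case (iii). Fix an admissible field $A^\circ(\xi)=a(|\xi|)\xi$, where $a$ is smooth on $(0,\infty)$, equals $1$ on $[\frac18,8]$, and is a multiple of $t^{p-2}$ near $0$ and near $\infty$. Let $A^\circ_\kappa(\xi)=\kappa^{p-1}A^\circ(\xi/\kappa)$. All constants below, including $\lambda$, are independent of the parameters $\tau$, $\delta$, $l$, $N$.

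Approximate solutions can be made exact as follows. Fix $\psi\in C_0^\infty(\R^2\setminus\{0\})$ equal to $1$ for $\frac18\le|\xi|\le8$. Suppose that $A$ is admissible, $\frac18\le|\nabla u|\le8$, and $\Div V=0$. If the \emph{defect} $F=V-A(x,\nabla u)$ is uniformly small, then $A(x,\xi)+\psi(\xi)F(x)$ is admissible with twice the constant, and $u$ solves the homogeneous equation for this field. We always make this correction.

A \emph{move} is an admissible $A$ with a Lipschitz solution $u$ to $\Div A(x,\nabla u)=0$ in $\R^2$, such that $(A,\nabla u)$ is independent of $x$ outside a disc $B_{r_1}$ and also inside a smaller disc $B_{r_0}$. We call these two values the outer and inner states. Each move comes with a laminate that equals $A$ in $B_{r_0}$. Its \emph{cost} is
\[
\int_{r_0}^{r_1}\|\beta\|_{q,r}\,\frac{dr}r+\|\beta^{\rm out}\|_{q,r_1}+(r_0/r_1)^{2/q},
\]
where $\beta$ and $\beta^{\rm out}$ are the distances \eqref{beta} from $A$ to the laminate and to the outer field. The cost is invariant under scaling.

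If the outer state of one move is the inner state of another, we can shrink the former to fit the inner disc of the latter and insert it there, adding a constant to $u$. Consider a finite chain of such insertions, and a radius $r\in[r_0,r_1]$ belonging to one of its moves. All later insertions together change $\|\beta\|_{q,r}$ by at most $C(r_0/r)^{2/q}$ times the cost of the next move. So, if the outermost disc is $B_1$ and the laminates are among those allowed in the definition of $\omega$, then
\begin{equation}\label{cost}
\int_0^1\omega(r)\,\frac{dr}r\le C\cdot(\text{sum of the costs}).
\end{equation}

We use three moves. Let $\eta\in C_0^\infty(B_1)$ satisfy $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$, and let $\tau>0$ be small.

\emph{Move I: a layer parallel to the gradient.} Let $\kappa\in[1,2]$, and let $A'$ be $A^\circ$ or $A^\circ/2$. Write $A'(\kappa e_2)=b_1e_2$ and $A^\circ_\kappa(\kappa e_2)=b_2e_2$. With $\nabla^\perp=(-D_2,D_1)$, take
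\[
u=\kappa x_2,\quad A=A'+\eta1_{\{|x_1|<\tau\}}(A^\circ_\kappa-A'),\quad V=b_1e_2+(b_2-b_1)\nabla^\perp(\eta\,T_\tau x_1).
\]
The defect is $O(\tau)$ and is supported in $B_1\setminus B_{1/2}$. The laminate is obtained by replacing $\eta$ with $1$, and it has direction $e_1$. This move has $r_0=\tau$ and $r_1=1$. It leads from $(A',\kappa e_2)$ to $(A^\circ_\kappa,\kappa e_2)$ at cost $O(\tau^{1/q})$.

\emph{Move II: a layer orthogonal to the gradient.} Take
\[
u=x_2+\eta\,T_\tau x_2,\qquad A=(1+\eta1_{\{|x_2|<\tau\}})^{-1}A^\circ,\qquad V=e_2.
\]
In the same way, this leads from $(A^\circ,e_2)$ to $(A^\circ/2,2e_2)$ at cost $O(\tau^{1/q})$. Its laminate has direction $e_2$.

\emph{Move III: a small inclusion in a nonlinear layer.} This move is used in cases (i) and (ii). We write $z=x_1+ix_2$ and use the correspondence between monotone fields and Beltrami equations \cite[Chapter 16]{AIM}. Let $t_*\in(0,1/16]$ be a small constant and $0<\delta<t_*/2$. Define $h$ on $[0,t_*]$ by $h(0)=0$ and
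\[
h'(t)=\begin{cases}k\min\{1,(t-\delta)_+/\delta\}&\text{in case (i), with a fixed }k\in(q-1,1),\\ \min\{k,\sigma((t-\delta)_+)\}&\text{in case (ii), with }k=1/2.\end{cases}
\]
Extend $h$ to a $C^1$ function supported in $[0,\frac12]$, with $|h'|\le k$ everywhere and $|h''|\le C$ on $(t_*,\infty)$. The map $H(a)=ih(|a-i|)$ is $k$-Lipschitz on $\mathbb C$. Therefore the formula
\[
A^*(a+H(a))=a-H(a)
\]
defines a $C^1$, Lipschitz, strongly monotone field, equal to the identity for $|\xi-i|\ge\frac12$. We redefine $A^*$ to be $A^\circ$ on that set. Then $A^*$ is admissible. In case (ii) it is $\sigma$-regular, because $DH$ has modulus of continuity $C\sigma$ by the concavity of $\sigma$.

The relation
\[
\rho^2=\frac\delta t\exp\Big(-\int_0^th'(y)\,\frac{dy}y\Big),\qquad0<t\le t_*,
\]
defines a decreasing function $t(\rho)$ on an interval $[\ep,\infty)$, with $t(\ep)=t_*$ and $t(1)=\delta$. In case (i) we have $\ep^2\le C\delta^{1+k}$. In case (ii) we have $\ep^2=o(\delta)$, since $\sigma$ is not Dini. In both cases,
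\begin{equation}\label{gain}
\ep^{2/q}=o(\delta)\quad\text{as }\delta\to0.
\end{equation}
Put $\phi(\rho)=t+h(t)$ for $\rho\ge\ep$ and $\phi(\rho)=\phi(\ep)$ for $\rho<\ep$, and let $\Gamma(z)=\bar z\phi(|z|)$. For $\rho=|z|>\ep$ we have $\rho\phi'=-2t$, and hence
\begin{equation}\label{belt}
|\Gamma_z|=t,\qquad\Gamma_{\bar z}=\phi-t=h(|\Gamma_z|).
\end{equation}
Also $\Gamma=\delta/z$ for $|z|\ge1$, while $\Gamma_z=0$ and $|\Gamma_{\bar z}|\le2t_*$ for $|z|<\ep$.

Let $l$ be large. Using cutoff functions, we modify $\Gamma(z-3)$ outside $\{2/l\le|z|\le l/2\}$ to a function $\tilde\Gamma$ which vanishes for $|z|\ge l$ and equals the Taylor polynomial $-\delta/3-\delta z/9$ for $|z|\le1/l$. In the two transition annuli the gradient changes by at most $C/l$, and in particular $|\tilde\Gamma_{\bar z}|\le C/l$ there. Let $f=-i(z-\tilde\Gamma)$, $u=\operatorname{Re}f$, and $V=-\nabla^\perp\operatorname{Im}f$. In complex notation,
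\[
\nabla u=\overline{f_z}+f_{\bar z},\qquad V=\overline{f_z}-f_{\bar z}.
\]
Set $A=A^*$ on $\{|x_1-3|<1,\ |z|<l/2,\ |z-3|>\ep\}$ and $A=A^\circ$ elsewhere. On the former set \eqref{belt} says that $f_{\bar z}=H(\overline{f_z})$, so the defect is zero. Elsewhere the defect is $-2f_{\bar z}$. It is at most $4t_*$ in the disc $|z-3|<\ep$, at most $C/l$ in the annuli, and zero otherwise. Thus it can be corrected if $t_*$ is small and $l$ is large. The laminate is $A^*$ for $|x_1-3|<1$ and $A^\circ$ otherwise. This move has $r_0=1/l$ and $r_1=l$. It leads from $(A^\circ,e_2)$ to $(A^\circ,(1+\delta/9)e_2)$ at cost $O(\ep^{2/q}+l^{-1/q})$.

\begin{proof}[Proof of Theorem \ref{sharp}]
In cases (i) and (ii), let a block consist of Move III followed by Move I with $\kappa=1+\delta/9$. In case (iii), let it consist of Move II followed by Move I with $\kappa=2$. A block leads from $(A^\circ,e_2)$ to its scaled copy $(A^\circ_\kappa,\kappa e_2)$. So we can chain $N$ scaled blocks inside $B_1$, and then $|\nabla u(0)|=\kappa^N$. The $j$th block lies in a disc of radius at most $\tau^{j-1}$, and $|\nabla u|\le C2^j$ on it. Hence $\int_{B_1}|\nabla u|^\gamma\le C$ for small $\tau$.

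In case (iii), \eqref{cost} bounds the Dini integral by $CN\tau^{1/2}$. We let $N\to\infty$ and take $\tau$ accordingly small. In cases (i) and (ii) we take $\tau,1/l\le\ep^2$, and the bound is $CN\ep^{2/q}$. Let $N$ be the largest integer for which this is at most $1$. By \eqref{gain}, $N\delta\to\infty$ as $\delta\to0$, and therefore $\kappa^N\to\infty$.
\end{proof}

\end{document}
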